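\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\crit}{cr}

\title[The third column of critical points]{The third column of critical points,\\ and polynomial-time computation in the Laver tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dougherty proposed to generate all critical points of the algebra of a rank-into-rank embedding $j$ from an array of embeddings. He found the first two columns of such an array and conjectured the form of the third. We prove his conjecture, and determine all pairs $N,x$ for which the $(2^N-3)$rd left power of $j$ sends critical point number $x$ to critical point number $N^x$. The proofs take place in the finite left-distributive algebras $A_n$ and need no large cardinals. The identities behind the third column remain true exponentially far beyond the level at which they are first needed. We use this to multiply in $A_n$, which has $2^n$ elements, in time polynomial in $n$. Finally, assuming that $j$ exists, we show that no fourth type of column has primitive recursive growth.
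\end{abstract}

\maketitle

\section{Introduction}

Suppose that $j$ is a nontrivial elementary embedding of a limit rank $V_\lambda$ into itself. Such embeddings can be applied to one another, and application is left distributive. Let $\mathcal A_j$ be the closure of $\{j\}$ under application, and put $j_{(1)}=j$ and $j_{(a+1)}=j_{(a)}(j)$. By results of Laver and Steel \cite{Laver}, the critical points of the members of $\mathcal A_j$ form a sequence $\gamma_0<\gamma_1<\cdots$ of type $\omega$. Cutting the embeddings off at $\gamma_n$ leaves an algebra $A_n$ with $2^n$ elements, now called a Laver table. These tables have an elementary definition, and every equation $k(\gamma_x)=\gamma_y$ can be read as a statement about them.

Define $F$ by $j^r(\gamma_0)=\gamma_{F(r)}$. Dougherty \cite{DouI} showed that $F$ dominates all primitive recursive functions. He used an array of embeddings in which each column generates a much longer column before it. In \cite{DouII} he asked for an array that misses no critical points, and his main theorems supply its first two columns:
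\begin{align*}
j_{(2^N-1)}&\colon\gamma_0\mapsto\gamma_N\mapsto\gamma_{2N}&&(N=2^r),\\
j_{(2^N-2)}&\colon\gamma_1\mapsto\gamma_N\mapsto\gamma_{N^2}&&(N=2^{2^r}).
\end{align*}
Dr\'apal \cite{DraI,DraII} independently obtained corresponding results on homomorphisms between the tables, with their exact ranges of validity. For the third column, let $f(0)=2$ and $f(r+1)=f(r)^{f(r)}$. Conjecture 8.1 of \cite{DouII} says that
\begin{equation}\label{conj}
j_{(2^N-3)}\colon\gamma_0\mapsto\gamma_1\mapsto\gamma_N\mapsto\gamma_{N^N}\qquad(N=f(r)).
\end{equation}
It is verified there for $N=2$ and $N=4$.

Dehornoy's survey \cite{Deh} describes a plan of Dr\'apal to treat the rows $2^N-\ell$ by induction on $\ell$, and reports that its first few steps were carried out. The published proofs we know concern $\ell=1,2$, but unpublished work of Dr\'apal may overlap with \eqref{conj}. More recently, Qi \cite{Qi} showed that $F$ dominates every provably total function of Peano arithmetic. So the whole array cannot be constructed in a weak theory, as had been hoped.

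We prove \eqref{conj} for all $r$ in Theorem \ref{col3}. Theorem \ref{range} then determines, for every $N\ge2$, exactly which $x$ satisfy $j_{(2^N-3)}(\gamma_x)=\gamma_{N^x}$. For the values of $N$ in \eqref{conj}, the answer is $x<N^2$.

The proof rests on three families of identities, given in section 4. For \eqref{conj} they are needed only up to level $f(r+1)+1$, but we show that they hold up to level $f(r+2)$. This lets us control all rows of all the tables. The algorithm in \cite[\S5]{DouII} and the threshold method described by Biane \cite{Biane} both need an amount of stored data exponential in $n$. Theorem \ref{poly} computes products in $A_n$ in time polynomial in $n$, with nothing stored in advance.

Section 7 shows that the sequence of simple columns ends with the third. That section assumes the Laver--Steel theorem. The other results are theorems about the finite algebras and need no such assumption.

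\section{Finite algebras and critical points}

Here we fix notation and collect the known results that will be used. General references are \cite{DJ} and \cite[\S2]{DouII}.

\subsection*{The finite algebras and their limit}
The algebra $A_n$ is $\mathbb Z/2^n\mathbb Z$ with the unique operation $*$ satisfying $a*1=a+1$ and $a*(b*c)=(a*b)*(a*c)$. The reduction maps are homomorphisms, so $*$ extends to the $2$-adic integers. An \emph{element} will mean a $2$-adic integer, and $a\equiv_n b$ will mean $a\equiv b\pmod{2^n}$. We have $0*a=a$ and $a*0=0$. The operation $a\circ b=a*(b+1)-1$ is associative, has identity $0$, and satisfies
\[
(a\circ b)*c=a*(b*c),\qquad a*(b\circ c)=(a*b)\circ(a*c),\qquad a\circ b=(a*b)\circ a .
\]

Let $0\le a<2^n$, and write products in $A_n$ as numbers from $1$ to $2^n$. The row $a*1,a*2,\dots$ is periodic, its period is a power of $2$, and in each period it increases strictly from $a+1$ to $2^n$. For residues in $[0,2^n)$ this gives
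\begin{equation}\label{mono}
\begin{gathered}
(a\circ b)\bmod 2^n\ge a\bmod 2^n,\\
(a*b)\bmod 2^n>a\bmod 2^n\quad\text{unless }a*b\equiv_n0 .
\end{gathered}
\end{equation}

\subsection*{Critical points}
Number the bits of an element from position $0$. Let $\crit a$ be the position of the lowest $1$ bit of $a$, with $\crit0=\infty$, and put
\[
a[x]=\crit(a*2^x),\qquad a[\infty]=\infty .
\]
Thus $a[x]\ge n$ means that the period of $a$ in $A_n$ is at most $2^x$. If $j$ exists, then $j_{(a)}$ has critical point $\gamma_{\crit a}$, and $j_{(a)}(\gamma_x)=\gamma_{a[x]}$. We write $a\colon x_0\mapsto x_1\mapsto\dots\mapsto x_r$ if $\crit a=x_0$ and $a[x_t]=x_{t+1}$ for $t<r$.

\begin{proposition}[{\cite[\S2 and Proposition 6.6]{DouII}}]\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $a[x]=x$ for $x<\crit a$, and $a[x]>x$ for finite $x\ge\crit a$. If $a[x]$ is finite, then $a[x+1]>a[x]$.
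\item[(b)] $\crit(a*b)=a[\crit b]$ and $(a*b)[a[x]]=a[b[x]]=(a\circ b)[x]$.
\item[(c)] $\min(a[x],n)$ depends only on $x$ and $a\bmod2^n$. If $a[x]\ge n$ and $b\equiv_xb'$, then $a*b\equiv_na*b'$ and $a\circ b\equiv_na\circ b'$.
\item[(d)] $a[0]$ and $a[1]$ are the positions of the lowest two $0$ bits of $a$, or $\infty$ if these are missing. Hence, if $\crit a=c<\infty$, then $a[c]=(a-1)[1]$ is the position of the first $0$ bit above $c$.
\end{enumerate}
\end{proposition}

We use these rules without further comment. For $P\ge2$, part (d) gives
\begin{align*}
a\equiv_P-1&\iff a[0]\ge P,\\
a\equiv_P-2&\iff a[0]=0\text{ and }a[1]\ge P,\\
a\equiv_P-3&\iff a[0]=1\text{ and }a[1]\ge P.
\end{align*}

\subsection*{The first two columns}
Put $\tau_a=2^a-1$, $k_N=2^N-3$, and $N^+=N^N$. Every value of $f$ has the form $2^{2^r}$.

\begin{theorem}[{\cite[Lemmas 6.2 and 7.1, Theorem 7.2]{DouII}}]\label{known}
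\leavevmode
\begin{enumerate}
\item[(a)] If $M$ is a power of $2$ dividing $a$, then $\tau_a[x]=a+x$ for $x\le M$.
\item[(b)] If $N=2^{2^r}$, then $(2^N-2)[x]=Nx$ for $x\le N$.
\end{enumerate}
\end{theorem}

If $N=2^{2^r}$ and $M$ is any power of $N$, there is therefore an element $u_{M,N}$ with
\[
u_{M,N}[x]=Mx\qquad(x\le N).
\]
To get it, write $M$ as a product of distinct numbers $T=N^{2^t}$ and compose the elements $2^T-2$, with the smaller ones acting first. The argument received by $2^T-2$ is then at most $T$. For $M=1$ take $u_{1,N}=0$.

Part (a) of the next lemma is from the proof of \cite[Lemma 7.1]{DouII}.

\begin{lemma}\label{growth}
\leavevmode
\begin{enumerate}
\item[(a)] If $w[1]\ge w[0]+d$, then $w[x+1]\ge w[x]+d$ for all $x$.
\item[(b)] Suppose that $M=1$ and $N\ge 2$, or that $N=2^{2^r}$ and $M$ is a power of $N$. If $w[0]=M$ and $w[1]\ge MN$, then $w[x+1]\ge N\,w[x]$ for all $x$.
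\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w[x+1]$ is finite. The element $v=w*\tau_x$ sends $w[0]$ to $w[x]$ and $w[1]$ to $w[x+1]$. It acts in a strictly increasing way, which gives (a). In (b) we also have $v[0]=0$, since $\crit v\ge M$. Apply (a) to $v\circ u_{M,N}$, or to $v$ if $M=1$, to get $w[x+1]\ge v[MN]\ge N\,v[M]=N\,w[x]$.
\end{proof}

\section{Reduction to three basic forms}

The lower bounds in \cite[Theorems 3.1 and 7.2]{DouII} are obtained by passing from $w$ to a suitable $w*b$ and inducting downward. We need this method in a form that works inside a prescribed block of critical points.

Call an interval $[p,P]$ \emph{linked} if, for each $x$ with $p<x<P$, there is $b\colon x'\mapsto x\mapsto x''$ with $p\le x'$ and $x''\le P$.

\begin{lemma}\label{linked}
The following intervals are linked:
\begin{enumerate}
\item[(a)] $[a,a+M]$, if $M$ is a power of $2$ dividing $a$;
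\item[(b)] $[M,MN]$, if $N=2^{2^r}$ and $M$ is a power of $N$;
\item[(c)] $[R,R^+]$, if $R=2^{2^r}$ and $k_R[x]=R^x$ for $x\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be the largest power of $2$ dividing $x$. Then $D<M$, $2D$ divides $x-D$, and $\tau_D\colon0\mapsto D\mapsto2D$. Hence
\begin{equation}\label{add}
\tau_{x-D}*\tau_D\colon x-D\mapsto x\mapsto x+D .
\end{equation}

(b) If $x$ is not a power of $2$, use (a) between the adjacent powers of $2$. If $x=2^c$, let $2^t$ be the largest power of $2$ dividing $c$, and put $D=2^{2^t}$. Then $t<r$, and $x/D$ is a power of $D^2$. Hence
\begin{equation}\label{mult}
u_{x/D,D^2}*(2^D-2)\colon x/D\mapsto x\mapsto xD ,
\end{equation}
and this triple lies in $[M,MN]$.

(c) If $x$ is not a power of $R$, use (b). If $x=R^t$, take an element $b$ for the point $t$ of the linked interval $[1,R]$, and use $k_R*b$.
\end{proof}

Say that $e$ \emph{jumps over $Q$ from $c$} if $c=\crit e<Q\le e[c]$. In that case $e\equiv_Q-2^c$.

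\begin{lemma}\label{cross}
\leavevmode
\begin{enumerate}
\item[(a)] If $b\colon x'\mapsto x\mapsto x''$ and $w[x']<Q\le w[x]$, then $e=w*b$ jumps over $Q$ from $w[x']$, and $e[Q]\le w[x'']$.
\item[(b)] If $[p,P]$ is linked and $w[p]<Q\le w[P-1]$, then some $e=w*b$ jumps over $Q$ from a point $c\ge w[p]$ and has $e[Q]\le w[P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $e\colon w[x']\mapsto w[x]\mapsto w[x'']$. For (b), apply (a) at the least $x$ with $w[x]\ge Q$.
\end{proof}

Say that $w'$ is \emph{derived from $w$ below $Q$} if it is reached from $w$ by zero or more steps $v\mapsto v*b$ or $v\mapsto v\circ b$, and no element in the sequence is $\equiv_Q0$. By \eqref{mono}, for every $Q'\ge Q$ the residue modulo $2^{Q'}$ never decreases along the sequence, and it increases at each $*$ step.

\emph{For the rest of this section and all of the next, $N\ge4$ is a value of $f$, and we assume that}
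\begin{equation}\label{IH}
k_R[x]=R^x\quad(x\le R)\qquad\text{for every value $R<N$ of $f$.}
\end{equation}
The letter $M$ denotes a power of $N$, and $u_M$ means $u_{M,N}$.

\begin{lemma}\label{addred}
Let $M\ge N$, let $a\ge0$ be a multiple of $M$, and put $Q=a+M$. If $e\equiv_Q2^az$ with $1\le z\le2^M-2$, then some $w$ derived from $e$ below $Q$ has
\[
w[0]=a,\qquad w[1]\ge Q,\qquad w[N]\le e[Q].
\]
\end{lemma}

\begin{proof}
The hypothesis is equivalent to $a\le\crit e<Q$ and $e[a]<Q$. We induct downward on $z$. Let $x$ be least with $e[x]\ge Q$, so that $a<x<Q$. If $e[a]=a$ and $x-a$ is a power $T$ of $N$, then $TN\le M$, and $w=e\circ\tau_a\circ u_T$ works.

Otherwise we use Lemma \ref{cross}(b). If $e[a]>a$, use the interval $[a,Q]$. If $e[a]=a$, choose a power $T$ of $N$ with $T<x-a<TN$, and use $[a+T,a+TN]$. This interval is linked, since it is the image of $[T,TN]$ under $\tau_a$. In both cases we get $e'=e*b$ with $a<\crit e'<Q$ and $e'[Q]\le e[Q]$. The induction hypothesis applies to $e'$.
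\end{proof}

\begin{lemma}\label{multred}
Let $M\ge1$. If $2M\le\crit e<MN$, then some $w$ derived from $e$ below $MN$ has
\[
w[0]=M,\qquad w[1]\ge MN,\qquad w[N]\le e[MN].
\]
\end{lemma}

\begin{proof}
We induct downward on $e\bmod2^{MN}$. Let $x$ be least with $e[x]\ge MN$, so that $2M\le x<MN$.

Suppose that $x=MR$ for a value $R$ of $f$. Then $R^+\le N$. Since $e$ fixes $0$ and $M$, assumption \eqref{IH} gives
\[
v=e*(u_M*k_R)\colon0\mapsto M\mapsto e[MR]\mapsto e[MR^+].
\]
As $e[MR]\ge MN$, we have $v[MN]\le e[MN]$. So $w=v\circ u_M$ works.

For any other $x$ there is $b\colon x'\mapsto x\mapsto x''$ with $2M\le x'$ and $x''\le MN$. If $M\nmid x$, this follows from Lemma \ref{linked}(a). If $x=Mt$, then $R<t<R^+\le N$ for some value $R$ of $f$, and we apply $u_M$ to the element given by Lemma \ref{linked}(c). By Lemma \ref{cross}(a), $e'=e*b$ has $2M\le\crit e'<MN$ and $e'[MN]\le e[MN]$. The induction hypothesis applies to $e'$.
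\end{proof}

\begin{lemma}\label{reduce}
Let $M\ge N$ and $i\ge1$, and let $(\varepsilon,P,D)$ be one of
\[
(1,Mi,M),\qquad(2,M,N),\qquad(3,N,N).
\]
If $1\le w\bmod2^P\le2^P-\varepsilon$, then some $w'$ derived from $w$ below $P$ has $w'\equiv_P-\varepsilon$ and $w'[D]\le w[P]$.
\end{lemma}

\begin{proof}
For $\varepsilon=1$, induct downward on $w\bmod2^P$. Let $x<P$ be least with $w[x]\ge P$. If $M\mid x$, take $w'=w\circ\tau_x$. Otherwise apply Lemma \ref{cross}(b), with $Q=P$, between the multiples of $M$ adjacent to $x$, and use the induction hypothesis.

The case $\varepsilon=2$ is Lemma \ref{addred} with $a=0$.

For $\varepsilon=3$ we may assume $w\not\equiv_N-3$. If $\crit w\ge2$, use Lemma \ref{multred} with $M=1$. If $\crit w\le1$, then one of $w[0],w[1]$ lies in $[2,N)$, because $w\not\equiv_N-1,-2,-3$. Lemma \ref{cross}(b), on $[0,N]$ or $[1,N]$ respectively, gives $e=w*b$ with $2\le\crit e<N$ and $e[N]\le w[N]$. Now apply Lemma \ref{multred} to $e$.
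\end{proof}

The case $\varepsilon=3$ and Lemma \ref{growth}(b) give the following bound.

\begin{corollary}\label{lower}
If $1\le w\bmod2^N\le2^N-3$, then $w[N]\ge N^+$. \qed
\end{corollary}

\section{Identities in the finite algebras $A_n$}

We keep $N$ and assumption \eqref{IH}, and fix an integer $L>N^+$ such that
\begin{equation}\label{L}
e[N^+]\ge L\qquad\text{whenever }2\le\crit e<N^+ .
\end{equation}
The choice $L=N^++1$ is always permitted. In section 5 we will use this value first and a much larger one afterwards.

Throughout this section $M=N^s$ with $1\le s<N$, and $1\le i<N$. For a number $y=\sum_ty_t2^t$ with $y_t\in\{0,1\}$, put
\[
h_M(y)=\sum_ty_t\bigl(2^{M(t+1)}-2^{Mt}\bigr),\qquad
H(y)=\sum_ty_t\bigl(2^{N^{t+1}}-2^{N^t}\bigr).
\]
So $h_M$ copies bit $t$ into all positions in $[Mt,Mt+M)$, and $H$ copies it into all positions in $[N^t,N^{t+1})$.

The first step is to transfer \eqref{L} to smaller blocks.

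\begin{lemma}\label{bounds}
\leavevmode
\begin{enumerate}
\item[(a)] If $w[0]=M$ and $w[1]\ge MN$, then $w[N]\ge L$.
\item[(b)] If $2M\le\crit e<MN$, or if $e$ jumps over $MN$ from a point above $M$, then $e[MN]\ge L$.
\item[(c)] If $M\le w[0]<MN\le w[N-1]$, then $w[N]\ge L$.
\item[(d)] If $e\equiv_{Mi+M}2^{Mi}z$ with $1\le z\le2^M-2$, then $e[Mi+M]\ge L$.
\item[(e)] If $e\equiv_{MN}h_M(y)$ with $1\le y\le2^N-3$, then $e[MN]\ge L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $2\le w[0]<N^+$, and Lemma \ref{growth}(b) gives $w[N-1]\ge MN^{N-1}\ge N^+$. Apply Lemma \ref{cross}(b) on $[0,N]$ with $Q=N^+$, and then \eqref{L}.

(b) If $\crit e\ge2M$, combine Lemma \ref{multred} with (a). Otherwise $e\equiv_{MN}-2^c$ with $M<c<2M$. Lemma \ref{addred} with $a=M$ gives a derived element $w$ with $w[0]=M$, $w[1]\ge2M$ and $w[N]\le e[2M]$. Its residue modulo $2^{MN}$ is at least that of $e$, so all its bits in $[2M,MN)$ are $1$. Hence $w[1]\ge MN$, and (a) applies.

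(c) Unless (a) applies, one of $w[0],w[1]$ lies strictly between $M$ and $MN$. Use Lemma \ref{cross}(b) on $[0,N]$ or $[1,N]$ with $Q=MN$, and then (b).

(d) Lemma \ref{addred} gives $w$ with $w[0]=Mi$, $w[1]\ge Mi+M$ and $w[N]\le e[Mi+M]$. By Lemma \ref{growth}(a), $w[N-1]\ge M(i+N-1)\ge MN$. So (c) applies.

(e) By (b) we may assume that $\crit e$ is $0$ or $M$, so that $e[M]>M$. If $e[M]<MN$, use Lemma \ref{cross}(b) on $[M,MN]$ with $Q=MN$, and then (b). This covers the case $\crit e=M$, because $y\ne2^N-2$. In the remaining case $y$ is odd and $e[M]\ge MN$. Since $y\ne2^N-1$, we have $M\le e[0]<MN$, and (c) applies to $e\circ u_M$.
\end{proof}

The next lemma says that certain rows begin with long stretches of consecutive integers. Its first case is closely related to \cite[Lemma 6.3]{DouII}. All three cases have the same proof.

\begin{lemma}\label{consec}
We have $K*t\equiv_LK+t$ in each of the following cases:
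\begin{enumerate}
\item $K\equiv_{Mi+M}2^{Mi}z$ with $1\le z\le2^M-2$, and $1\le t\le2^{Mi}$;
\item $K\equiv_{MN}h_M(y)$ with $y$ even and $2\le y\le2^N-4$, and $1\le t\le2^M-1$;
\item $K\equiv_{N^+}H(l)$ with $l$ even and $2\le l\le2^N-4$, and $1\le t\le2^N-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the number of the case, and choose parameters as follows.
\[
\begin{array}{c|ccccc}
\varepsilon&P&P'&Q&\delta&D\\ \hline
1&Mi&Mi+1&Mi+M&0&M\\
2&M&2M&MN&1&N\\
3&N&N^2&N^+&1&N
\end{array}
\]
The intervals $[P,P']$ and $[\delta,D]$ are linked, and $\delta+1<D$. We also have three facts.
\begin{enumerate}
\item[(i)] $K[Q]\ge L$, and $e[Q]\ge L$ whenever $e$ jumps over $Q$ from a point above $P$.
\item[(ii)] Either $\crit K>P$, or $\crit K=P$ and $P'\le K[P]<Q$.
\item[(iii)] If $v\equiv_P-\varepsilon$, then $v[\delta]\ge P$, $v[\delta+1]\ge P'$ and $v[D]\ge Q$. If also $v[\delta]\ge P'$, then $v[D-1]\ge Q$.
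\end{enumerate}
Fact (i) follows from Lemma \ref{bounds}(d) in case 1, from Lemma \ref{bounds}(b),(e) in case 2, and from \eqref{L} in case 3. Fact (ii) is read from the bits of $K$, and (iii) follows from Lemma \ref{growth}.

Let $Y$ be the set of all elements $v$ with $1\le v\bmod2^P\le2^P-\varepsilon$. Let $\theta$ be the least of $L$ and the values $(K*v)[P]$ for $v\in Y$. Then $\theta>P$. Since $K\equiv_P0$,
\begin{equation}\label{swap}
K\circ v=(K*v)\circ K\equiv_\theta K*v\qquad(v\in Y).
\end{equation}
In particular $K*(t+1)\equiv_\theta(K*t)+1$ for $1\le t\le2^P-\varepsilon$. So it is enough to prove that $\theta=L$.

Suppose that $\theta<L$, and choose $v\in Y$ such that $w=K*v$ has $w[P]=\theta$. Lemma \ref{reduce} and (iii) give $v[P]\ge Q$. If $\crit K>P$, then
\[
\theta=w[K[P]]=K[v[P]]\ge K[Q]\ge L,
\]
which is false. So the second alternative in (ii) holds.

We have $w\equiv_Pv$, so Lemma \ref{reduce} gives $w'$ derived from $w$ below $P$ with $w'\equiv_P-\varepsilon$ and $w'[D]\le\theta$. Every element in this derivation lies in $Y$, because residues do not decrease. We claim that each of them is $\equiv_\theta K\circ v'$ for some $v'$. This holds for $w$ by \eqref{swap}, and a $\circ$ step clearly preserves it. A $*$ step leads to an element congruent to $(K\circ v')*b=K*(v'*b)$. Here $v'*b\in Y$, since it agrees with the new element modulo $2^P$. So \eqref{swap} applies again, and the claim follows.

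Thus $w'\equiv_\theta K\circ v'$, where $v'\equiv_P-\varepsilon$. Since $w'[D]\le\theta$, we get
\[
w'[x]=K[v'[x]]<L\qquad(x<D).
\]
For $x=D-1$, this and (i) give $v'[D-1]<Q$. Hence $P\le v'[\delta]<P'$ by (iii). For $x=\delta+1$ it gives $K[P']<L$. It follows that $K[P'-1]<Q$, since otherwise Lemma \ref{cross}(b) on $[P,P']$ would contradict (i). Therefore
\[
P'\le K[P]\le w'[\delta]\le K[P'-1]<Q .
\]
Now (iii), applied to $w'$, gives $w'[D-1]\ge Q$. By Lemma \ref{cross}(b) on $[\delta,D]$ and (i), we have $w'[D]\ge L$. This contradicts $w'[D]\le\theta$.
\end{proof}

\begin{theorem}\label{ident}
\leavevmode
\begin{enumerate}
\item[(a)] If $K\equiv_{Mi+M}0$ and $1\le z\le2^M-1$, then $(K+2^{Mi}-1)*z\equiv_LK+2^{Mi}z$.
\item[(b)] If $K\equiv_{MN}0$ and $1\le y\le2^N-2$, then $(K+2^M-2)*y\equiv_LK+h_M(y)$.
\item[(c)] If $1\le l\le2^N-2$, then $k_N*l\equiv_LH(l)$.
\end{enumerate}
\end{theorem}

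\begin{proof}
Each part is clear when the right factor is $1$. We induct on that factor, using $a*(t+1)=(a*t)*(a+1)$.

(a) Let $z\le2^M-2$ and $e=K+2^{Mi}z$. By Lemmas \ref{bounds}(d) and \ref{consec}(1),
\[
e*(K+2^{Mi})\equiv_Le*2^{Mi}\equiv_Le+2^{Mi}.
\]

(b) Let $y\le2^N-3$ and $e=K+h_M(y)$. By Lemma \ref{bounds}(e), the next entry $e*(K+2^M-1)$ is $\equiv_Le*(2^M-1)$. If $y$ is even, Lemma \ref{consec}(2) evaluates this as $e+2^M-1$. If $y$ ends in exactly $i\ge1$ ones, then $e=K'+2^{Mi}-1$ with $K'\equiv_{Mi+M}0$, and (a) evaluates it as $K'+2^{Mi}(2^M-1)$. In either case the result is $K+h_M(y+1)$.

(c) Let $l\le2^N-3$. We must compute $H(l)*(2^N-2)$. If $l$ is even, Lemma \ref{consec}(3) gives $H(l)+2^N-2$. If $l$ ends in exactly $s\ge1$ ones, then $H(l)=K+2^M-2$ with $M=N^s$ and $K\equiv_{MN}0$, and (b) gives $K+2^{MN}-2^M$. In either case the result is $H(l+1)$.
\end{proof}

\section{Column 3}

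We can now remove assumption \eqref{IH}. Part (a) below contains Conjecture 8.1 of \cite{DouII}.

\begin{theorem}\label{col3}
Let $N$ be any value of $f$.
\begin{enumerate}
\item[(a)] $k_N[x]=N^x$ for $x\le N$. In particular $2^N-3\colon0\mapsto1\mapsto N\mapsto N^N$.
\item[(b)] If $w\not\equiv_N0,-1,-2$, then $w[N]\ge N^N$.
\item[(c)] If $N\ge4$, all results of section 4 hold with $L=N^{++}=(N^+)^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) and (b) by induction on $N$. For $N=2$ we have $k_2=1$, $1[0]=1$, $1[1]=2$, and $1[2]=(1*1)[1[1]]=2[2]=4$. Part (b) for $N=2$ follows from Lemma \ref{growth}(b).

For $N\ge4$ the induction hypothesis gives \eqref{IH}, so (b) is Corollary \ref{lower}. Part (a) is clear for $x\le1$. For $2\le x\le N$ let $b=2^x-2$, so that $b[1]=x$. Theorem \ref{ident}(c), with $L=N^++1$, gives
\[
k_N*b\equiv_L2^{N^x}-2^N .
\]
The element on the right sends $N$ to $N^x<L$. Hence
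\[
k_N[x]=k_N[b[1]]=(k_N*b)[N]=N^x .
\]

Finally, (b) for $N^+$ shows that \eqref{L} holds with $L=N^{++}$. This proves (c).
\end{proof}

The longer range in (c) allows us to settle the equation $k_N[x]=N^x$ completely. Each number $2^{2^t}$ is either a value of $f$ or has the form $R^{2^d}$, where $R$ is a value of $f$ and $1<2^d<R$. For $N\ge2$ define
\[
\rho(N)=\begin{cases}
N^2&\text{if $N$ is a value of $f$},\\
2^{2^{r+1}}&\text{if $N=R^{2^d}$ as above, where $d/2^r$ is an odd integer},\\
2&\text{if $N$ is not of the form $2^{2^t}$}.
\end{cases}
\]

\begin{theorem}\label{range}
For all $N\ge2$ and $x\ge0$ we have $(2^N-3)[x]\ge N^x$, with equality if and only if $x<\rho(N)$.
\end{theorem}

\begin{proof}
By Lemma \ref{growth}(b), $k_N[x]/N^x$ is nondecreasing, and it equals $1$ for $x\le1$. So we need equality at $\rho(N)-1$ and strict inequality at $\rho(N)$.

\emph{Case 1: $N$ is a value of $f$.} For $N=2$ the assertions $1[3]=8$ and $1[4]>16$ are known: the period of $1$ first becomes $16$ in $A_9$, and $F(4)\ge256$ \cite{DouI}.

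Let $N\ge4$, and put $K=2^{N^+}-2^N$ and $\theta=(N^+)^N=N^{N^2}<N^{++}$. For $1\le t\le2^N-3$, Lemma \ref{reduce} gives $w'\equiv_N-3$ derived from $K+t$, with $w'[N]\le(K+t)[N]$. The residue of $w'$ modulo $2^{N^+}$ is at least $K$, so $w'\equiv_{N^+}-3$. Lemma \ref{growth}(b) now gives $(K+t)[N]\ge\theta$. Hence $(K+t)*(K+1)\equiv_\theta K+t+1$, and by induction $K*(2^N-2)\equiv_\theta2^{N^+}-2$. Theorem \ref{ident}(c) gives $k_N*(2^N-2)\equiv_\theta K$. Therefore $k_N*(2^N-1)\equiv_\theta2^{N^+}-2$, that is,
\[
k_N\circ(2^N-2)\equiv_\theta k_{N^+}.
\]

Let $b=(2^N-2)*\tau_{N-1}$. Then $b[0]=N^2-N$ and $b[N]=N^2$, so $b[N-1]=N^2-1$. Also $k_N*b\equiv_\theta v$, where $v=k_{N^+}*\tau_{N-1}$. By Theorem \ref{col3}(a) for $N^+$, we have $v[0]=0$, $v[1]=\theta/N^+$ and $v[N^+]=\theta$. Lemma \ref{growth}(a) then forces $v[y]=y\theta/N^+$ for all $y\le N^+$. Thus
\[
k_N[N^2-1]=(k_N*b)[N^{N-1}]=\theta/N=N^{N^2-1}.
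\]
On the other hand, Theorem \ref{col3}(b) for $N^+$ gives
\[
k_N[N^2]=(k_N*(2^N-2))[N^+]\ge N^{++}>\theta .
\]

For the other cases we need the exact range of column 2. Let $S=2^d$ with $d/2^r$ an odd integer, and put $Y=2^{2^r}$ and $X=Y^2$. Then
\begin{equation}\label{col2}
(2^S-2)[x]=Sx\quad(x<X),\qquad(2^S-2)[X]>SX .
\end{equation}
Dr\'apal \cite{DraII} proved that the map $h_S$, which repeats each bit $S$ times, is a homomorphism from $A_X$ to $A_{SX}$. It sends $1$ to $2^S-1$, so it is left multiplication by $2^S-2$. This gives the first assertion. For the second, let $\eta=(2^S-2)[X]$. We have $(2^S-2)*(2^Y-2)\colon S\mapsto SY\mapsto\eta$. Applying this element to the one in \eqref{mult} with $x=S$ gives $e\colon S/Y\mapsto SY\mapsto\eta$. Then $e\circ u_{S/Y,X}$ sends $0,1,X$ to $0,SY,\eta$. So $\eta\ge SYX$ by Lemma \ref{growth}(a).

\emph{Case 2: $N=R^S$, where $S=2^d$ and $1<S<R$.} Theorem \ref{ident}(c) for $R$, with $l=2^S-1$, gives $k_N\equiv_{R^{++}}k_R\circ(2^S-2)$. Here $X\le R$, so $SX<R^2$ and $N^X<R^{++}$. By \eqref{col2} and Case 1, $k_N[x]=R^{Sx}$ for $x<X$, and $k_N[X]>R^{SX}$.

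\emph{Case 3: $N$ is not of the form $2^{2^t}$.} Suppose that $k_N[2]=N^2$. Then $2^N-2=k_N*1\colon1\mapsto N\mapsto N^2$, so $(2^N-2)[x]=Nx$ for $x\le N$ by Lemma \ref{growth}(a). If $N=2^d$, this contradicts \eqref{col2}, since $X\le N$ when $d$ is not a power of $2$.

Otherwise $N\ge3D$, where $D$ is the largest power of $2$ dividing $N$. We have $\tau_N=(2^N-2)*1\colon0\mapsto N\mapsto2N$, so $\tau_N[x]=N+x$ for $x\le N$. Hence $\tau_N*\tau_D\colon N\mapsto N+D\mapsto N+2D$. Applying this element to the one in \eqref{add} with $x=N$ gives $N-D\mapsto N+D\mapsto N+2D$. No strictly increasing map on the integers does this.
\end{proof}

\section{Applications to computing in $A_n$}

We will find a small generating set for the monoid $(A_n,\circ)$, and then compute the rows of the generators.

Call a pair $(d,d')$ of positive integers an \emph{$n$-run} if
\[
0<d'-d\le2^{\crit d}\qquad\text{and}\qquad d*(d'-d)\equiv_nd' .
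\]
Every \emph{unit step} $(d,d+1)$ is a run. For any $n$-run we have
\begin{equation}\label{run}
d*y\equiv_nd+y\quad(1\le y\le d'-d),\qquad d\circ y\equiv_nd+y\quad(0\le y<d'-d).
\end{equation}
This is trivial if $d\equiv_n0$. Otherwise the period of $d$ in $A_n$ is at least $2^{\crit d}$, so the first $d'-d$ entries of its row increase strictly and have no room to skip a number.

An \emph{$n$-chain} is an increasing sequence whose consecutive pairs are $n$-runs. Its \emph{length} is the number of runs. It is also an $m$-chain for $m\le n$, and by \eqref{run} it can be cut off at any integer between its ends. A run cannot pass over a power of $2$. So a chain from $1$ to $2^p$ contains all smaller powers of $2$ and has length at least $p$.

\begin{lemma}\label{lift}
Let $N\ge4$ be a value of $f$, and let $n\le N^{++}$. Suppose we have an $n$-chain $C_1$ of length $g$ and an $N^+$-chain $S$ of length $\sigma$, both from $1$ to $2^N$. Then for $1\le m\le N$ there is an $n$-chain $C_m$ from $1$ to $2^{N^m}$ of length at most $g(3\sigma)^{m-1}$, with $2^N$ added if $m=N$.
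\end{lemma}

\begin{proof}
We use section 4 with $L=N^{++}$, and induct on $m$. Let $m\ge2$. Begin with $C_1$, cut off at $H(1)=2^N-2$. Then join $H(l)$ to $H(l+1)$ for $1\le l\le2^m-2$, as described below. This brings us to $2^{N^m}-2$, and two unit steps finish the chain.

If $l$ is even and $l\ne2^N-2$, then $(H(l),H(l+1))$ is a run by Lemma \ref{consec}(3). For $l=2^N-2$, which occurs only when $m=N$, use $2^N-2$ unit steps.

Now let $l$ end in exactly $s$ ones, where $1\le s<m$. Write $a=H(l)=K+2^M-2$, with $M=N^s$ and $K\equiv_{MN}0$. A unit step leads to $K+h_M(1)$, and we must reach $K+h_M(2^N-2)$. Cut $S$ off at $2^N-2$. For each of its runs $(d,d')$, we go from $K+h_M(d)$ to $K+h_M(d')$ in two parts. Put $y=d'-1$.

The first part goes from $e=K+h_M(d)$ to $K+h_M(y)$, and is omitted if $y=d$. Let $t=y-d$. Since $t<2^{\crit d}$, we have $h_M(y)=h_M(d)+h_M(t)$ and $h_M(t)<2^{\crit e}$. Also $e[MN]\ge n$ by Lemma \ref{bounds}(e), and $a[N^+]\ge n$ by Theorem \ref{col3}(b). So Theorem \ref{ident}(b) gives
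\[
e*h_M(t)\equiv_n(a*d)*(a*t)=a*(d*t)\equiv_na*y\equiv_nK+h_M(y).
\]
Hence this part is a single run.

The second part goes from $a'=K+h_M(y)$ to $K+h_M(y+1)$. If $y$ is even, it is one run by Lemma \ref{consec}(2). If $y$ ends in exactly $i\ge1$ ones, write $a'=K'+2^P-1$, with $P=Mi$ and $K'\equiv_{P+M}0$. Take a unit step, and then pass through the numbers $K'+2^Pz$, where $z$ ranges over $C_s$ cut off at $2^M-1$. If $(z,z+t)$ is a run of that chain, Lemma \ref{bounds}(d) and Theorem \ref{ident}(a) give
\[
(K'+2^Pz)*(2^Pt)\equiv_n(a'*z)*(a'*t)=a'*(z*t)\equiv_nK'+2^P(z+t).
\]
Also $2^Pt\le2^{P+\crit z}=2^{\crit(K'+2^Pz)}$. So these numbers form a chain.

It remains to count. Put $g_s=g(3\sigma)^{s-1}$, and note that $g,\sigma\ge4$. An odd $l$ as above and the even number after it together use at most $2+\sigma(g_s+2)\le2\sigma g_s$ runs, apart from the exceptional unit steps. There are $2^{m-1-s}$ such $l$. So, apart from those steps, the length is at most
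\[
g+2+2\sigma\sum_{s=1}^{m-1}2^{m-1-s}g_s\le g+2+\tfrac45g_m\le g_m .\qedhere
\]
\end{proof}

\begin{proposition}\label{chain}
For $n>4$, an $n$-chain from $1$ to $2^n$ of length at most $n^8$ can be constructed in time polynomial in $n$.
\end{proposition}

\begin{proof}
For each value $N\ge4$ of $f$ we define an $N^+$-chain $S_N$ from $1$ to $2^N$, of length $\sigma_N$. Let $S_4$ consist of $15$ unit steps. Let $S_{N^+}$ be the chain $C_N$ of Lemma \ref{lift}, taken at level $N^{++}$, with $S=S_N$ and with $C_1$ consisting of unit steps. Then
\[
6\sigma_{N^+}\le6\cdot2^{N+1}(3\sigma_N)^{N-1}\le(6\sigma_N)^N .
\]
Since $6\sigma_4\le4^4$, induction gives $6\sigma_N\le N^4$.

Given $n$, choose $N$ with $N<n\le N^+$, and let $m$ be least with $N^m\ge n$. Then $m\le N$ and $N^m<n^2$. Apply Lemma \ref{lift} with $C_1=S=S_N$, and cut $C_m$ off at $2^n$. The length is at most $(6\sigma_N)^m\le N^{4m}\le n^8$. The construction lists polynomially many numbers, each with at most $n^2$ bits and each given by an explicit formula.
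\end{proof}

Let $x$ lie between the ends of an $n$-chain, and let $c$ be the largest member of the chain with $c\le x$. By \eqref{run},
\begin{equation}\label{factor}
x\equiv_nc\circ(x-c),\qquad\text{and $x-c$ has fewer $1$ bits than $x$.}
\end{equation}
So the chain of Proposition \ref{chain} gives a set of at most $n^8$ generators for $(A_n,\circ)$. Every element is a product of at most $n$ of them, and this product is easily found.

\begin{theorem}\label{poly}
There is a deterministic algorithm which, given $n$ and $a,b\in A_n$, computes $a*b$ in time polynomial in $n$.
\end{theorem}

\begin{proof}
We may assume $n>4$. Let $G$ be the chain from Proposition \ref{chain}.

First we show that, for $1\le t\le2^n$, one can enlarge $G$ to an $n$-chain $G_t$ that contains $t$ and has length at most $(n+1)n^8$. If $t\in G$, take $G_t=G$. Otherwise $t$ lies strictly inside a run $(c,c')$. Construct $G_{t-c}$ recursively, cut it off at $c'-c$, add $c$ to its members, and insert them into $G$. If $(p,p')$ is a run of the cut chain, then $\crit(c+p)=\crit p$ and
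\[
(c+p)*(p'-p)\equiv_nc*(p*(p'-p))\equiv_nc*p'\equiv_nc+p' .
\]
So the result is a chain. By \eqref{factor}, the recursion has depth at most $n$.

Rows will be stored by thresholds, as in \cite[\S5]{DouII}. If $d$ has period $\pi$ in $A_{q+1}$, then $(d\circ x)\bmod2^{q+1}$ has period $\pi$ and increases for $0\le x<\pi$. So bit $q$ of $d\circ x$ is $1$ exactly when $x\bmod\pi$ is at least a certain threshold. The \emph{code} of $d$ in $A_m$ is the list of these periods and thresholds for $q<m$. From the code one gets $d\circ x$ and $d*x$ in polynomial time. Conversely, binary search finds the code from $O(m^2)$ values $d*x$, with $x$ no larger than the period of $d$ in $A_m$.

At stage $m=1,\dots,n$ we compute the codes in $A_m$ of all members of $G$ below $2^m$. Once this is done, \eqref{factor} reduces any product in $A_m$ to at most $m$ uses of codes.

During stage $m$, represent $A_m$ by $1,\dots,2^m$, and take the runs $(d,d')$ of $G$ with $d'\le2^m$ in decreasing order. When we come to $d$, all products $a*x$ and $a\circ x$ with $d'\le a\le2^m$ are already available. This is trivial for $a=2^m$. Otherwise $a=c\circ y$ with $c\in G$ and $d'\le c<2^m$, so the code of $c$ is known. The period of $c$ is at most $2^{m-1}$, so $y*x$ and $y\circ x$ are needed only in $A_{m-1}$.

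Put $t=d'-d$ and $\varphi(x)=d*x$, and let $\pi$ be the period of $d$ in $A_m$. The map $\varphi$ respects both operations. We have $\varphi(x)=d+x$ for $1\le x\le t$, and $\varphi(x)\ge d'$ for $t\le x\le\pi$. We tabulate $\varphi$ on the members of $G_t$, going upward from $t$.

Suppose the table has reached $p\le\pi$. Then $\varphi(x)$ can be found for any $x\le p$ with at most $n$ available products. Indeed, if $x>t$ and $x\notin G_t$, then \eqref{factor} for $G_t$ gives $\varphi(x)=\varphi(c)\circ\varphi(x-c)$ with $t\le c\le p$, and we continue with $x-c$. If $\varphi(p)\ne2^m$, let $p'$ be the next member of $G_t$. Since $p'-p\le p$, we can compute
\[
\varphi(p')=\varphi(p)*\varphi(p'-p).
\]
The period $\pi$ is a power of $2$, so it belongs to $G_t$, and the process stops exactly there. We can then evaluate $\varphi$ anywhere in $[1,\pi]$, and so find the code of $d$.

There are $n$ stages, each treats at most $n^8$ values of $d$, and each value takes polynomial time.
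\end{proof}

The number $F(r)$ is the largest $n$ for which $1*(1*(\cdots*1))$, with $r+1$ ones, vanishes in $A_n$. Hence $F(r)$, whenever it is finite, can be computed in time polynomial in $F(r)$.

\section{Column 4?}

Each of the first three columns is a sequence of elements
\[
e_n\colon\zeta_1\mapsto\dots\mapsto\zeta_r\mapsto\alpha_n\mapsto\alpha_{n+1}\qquad(n=0,1,\dots)
\]
with finite $\alpha_n$ and a fixed \emph{prefix} $(\zeta_1,\dots,\zeta_r)$, where $r\ge1$. Their prefixes are $(0)$, $(1)$ and $(0,1)$. We show that no other prefix allows a comparable formula for $\alpha_n$. The counting argument is of the kind introduced in \cite{DouI} and developed in \cite{Qi}.

In this section we assume that no term built from $1$ and $*$ has the value $0$. This is the algebraic form of the Laver--Steel theorem \cite[Theorem 4.4]{DJ}, and it holds if $j$ exists.

\begin{theorem}
If the prefix is not $(0)$, $(1)$ or $(0,1)$, then $n\mapsto\alpha_n$ eventually dominates every primitive recursive function.
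\end{theorem}

\begin{proof}
For each $\zeta\ge2$ there is a term $b_\zeta\colon0\mapsto1\mapsto\zeta$, as noted in \cite[\S7]{DouII}: take $b_2=1$ and $b_{\zeta+1}=2^\zeta*b_\zeta$. By our assumption, all iterates of $0$ under $b_\zeta$ are finite.

For $k\ge3$ and $\alpha\ge2$, let $E_k(\alpha)$ be the least $\theta_k$ over all
\[
w\colon0\mapsto1\mapsto\theta_2\mapsto\dots\mapsto\theta_k\qquad\text{with }\theta_2\ge\alpha .
\]
This is finite and nondecreasing in $\alpha$ and $k$, and $E_3(\alpha)\ge2^\alpha$ by Lemma \ref{growth}(b). We claim that
\begin{equation}\label{iter}
E_{k+1}(\alpha)\ge E_k^{\,q}(\alpha)\qquad\text{if }2^q\le\alpha,
\end{equation}
where the superscript denotes iteration.

Take $w$ attaining $E_{k+1}(\alpha)=\theta_{k+1}$. Let $v=w\circ w\circ(w*w)\circ\dots\circ(w*w)$, with $k-3$ factors $w*w$. Then $v$ sends $0,1,\theta_2$ to $\theta_2,\theta_k,\theta_{k+1}$. Put $\mu_t=v[2^t]$ for $t\le q$, so that $\mu_0=\theta_k$ and $\mu_q\le\theta_{k+1}$. For $t<q$ we have $e=v*\tau_{2^t}\colon\theta_2\mapsto\mu_t\mapsto\mu_{t+1}$. Hence
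\[
e*w\colon0\mapsto1\mapsto\mu_t\mapsto\dots\mapsto e[\theta_k],\qquad e[\theta_k]\le e[\mu_t]=\mu_{t+1}.
\]
Thus $\mu_{t+1}\ge E_k(\mu_t)$, which proves \eqref{iter}.

For $\alpha\ge4$, two uses of \eqref{iter} give
\[
E_{k+2}(\alpha)\ge E_{k+1}(E_{k+1}(\alpha))\ge E_{k+1}(2^\alpha)\ge E_k^{\,\alpha}(\alpha).
\]
So every primitive recursive function is eventually dominated by some $E_k$.

Now consider the given column. Its last prefix entry $\zeta=\zeta_r$ is at least $2$. Replacing $e_n$ by $e_n*e_n$ removes the first entry of the prefix, so we may assume that $e_n\colon\zeta\mapsto\alpha_n\mapsto\alpha_{n+1}$. Fix $k$, and write $b_\zeta\colon0\mapsto1\mapsto\beta_2\mapsto\dots\mapsto\beta_k$, where $\beta_2=\zeta$. Once $\alpha_n\ge\beta_k$, the element $e_n*b_\zeta$ shows that
\[
\alpha_{n+1}\ge e_n[\beta_k]\ge E_k(\alpha_n)\ge E_k(n+2).\qedhere
\]
\end{proof}

\section{Conclusion}

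The first three columns are now known exactly. They correspond to the maps $x\mapsto N+x$, $x\mapsto Nx$ and $x\mapsto N^x$. Any column with a different prefix grows too fast to be described by a primitive recursion.

We have not obtained a closed expression for $F(4)$, or a proof without large cardinals that $F$ is total. However, the three columns suffice to compute in every $A_n$ efficiently, and so to produce the first $n$ critical points, with the action of any given embedding on them, in polynomial time. No effort was made to keep the exponent small. It would be interesting to know whether products in $A_n$ can be computed in nearly linear time.

\end{document}
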